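\documentclass[12pt,leqno]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem,hyperref}

\numberwithin{equation}{subsection}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{ex}[equation]{Example}

\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\SW}{\mathcal{S}}
\newcommand{\SP}[1]{\mathcal{S}^{\langle #1\rangle}}
\newcommand{\Men}{\mathfrak{M}}
\newcommand{\Een}{\mathfrak{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\mono}{\rightarrowtail}
\newcommand{\epi}{\twoheadrightarrow}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Ar}{Ar}
\DeclareMathOperator{\Tot}{Tot}
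\DeclareMathOperator{\Dec}{Dec}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\bx}{box}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}

\title{Higher Segal conditions for higher Waldhausen constructions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dyckerhoff and Kapranov proved that the Waldhausen S-construction is $2$-Segal. We study the corresponding statement in dimension $2k$. To a proto-exact $\infty$-category $\E$ we associate the totalization $\T^k(\E)$ of its $k$-fold iterated S-construction. We show that $\T^k(\E)$ is $2k$-Segal for every additive exact $\infty$-category, and we give a necessary and sufficient condition in the non-additive case. The main tool is a general theorem: Segal dimensions add under totalization. As an application, we determine all higher Segal conditions satisfied by Poguntke's $k$-dimensional Waldhausen construction of an arbitrary Quillen exact category. It is $2k$-Segal if and only if $k\le 2$ or the category is weakly idempotent complete.
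\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

An $n$-simplex of the Waldhausen construction $\SW(\E)$ is a diagram of objects $F(a,b)$ of $\E$, $0\le a\le b\le n$, in which every sequence
\[
F(a,b)\lra F(a,c)\lra F(b,c)
\]
is short exact. Dyckerhoff and Kapranov \cite[Thm.~7.3.3]{DK} proved that $\SW(\E)$ is $2$-Segal for a class of $\infty$-categories $\E$ which need not be additive; see also \cite{GKT}. In a suitable sense every $2$-Segal space is of this form \cite{BOORS}. The paper \cite{DK} also announced a hierarchy of $d$-Segal conditions, governed by cyclic polytopes, which has since been developed in \cite{Pog,Walde,Dyc,HL}.

The natural candidates for $2k$-Segal objects are the higher Waldhausen constructions $\SP{k}(\E)$, introduced by Hesselholt and Madsen \cite{HM} for $k=2$ and by Poguntke \cite{Pog} in general. Here objects of $\E$ are attached to the $k$-simplices of $\Delta^n$, and the boundary of each $(k+1)$-simplex gives a long exact sequence. Poguntke proved that $\SP{k}(\E)$ is $2k$-Segal if $\E$ is abelian. He works in a framework of \emph{stringent} categories, possibly non-additive, in which a morphism with a kernel and a cokernel must be strict. This excludes most exact categories met in $K$-theory, such as free abelian groups or vector bundles on a curve. A variant of $\SP{k}$ for stable $\infty$-categories is studied by Dyckerhoff, Jasso and Walde \cite{DJW}.

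The aim of this paper is to find the exact range of validity of the $2k$-Segal property. We use diagrams of objects
\[
Z(a_1,b_1;\dots;a_k,b_k),\qquad 0\le a_1\le b_1\le a_2\le\dots\le a_k\le b_k\le n,
\]
which are exact in each of the $k$ pairs of variables. They make sense in any proto-exact $\infty$-category $\E$ and form a simplicial $\infty$-category $\T^k(\E)$, with $\T^1(\E)=\SW(\E)$. If $\E$ is an abelian category, or any ordinary proto-exact category and $k\le2$, then $\T^k(\E)\simeq\SP{k}(\E)$. Our results are as follows.

\begin{itemize}
\item \emph{Segal dimensions add.} If a $k$-fold simplicial object is $d_j$-Segal in its $j$th variable, then its totalization is $(d_1+\dots+d_k)$-Segal (Corollary \ref{cor:add}).

\item \emph{The theorem of Dyckerhoff and Kapranov holds in all dimensions.} For every exact $\infty$-category $\E$ in the sense of Barwick and every $k\ge1$, the object $\T^k(\E)$ is $2k$-Segal (Corollary \ref{cor:exact}). It is not $(2k-1)$-Segal unless $\E=0$ (Proposition \ref{prop:optimal}).

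\item \emph{Without additivity there is exactly one obstruction, the same for all $k\ge2$.} For a proto-exact $\infty$-category $\E$, the object $\T^k(\E)$ is $2k$-Segal if and only if inflations of exact sequences are closed under composition, and likewise deflations (Theorem \ref{thm:main}). Euclidean spaces satisfy this condition. Normed spaces do not, so the statement is false in the full generality of \cite{DK}.

\item \emph{Poguntke's construction.} For a Quillen exact category $\E$, the object $\SP{k}(\E)$ is $2k$-Segal if and only if $k\le 2$ or $\E$ is weakly idempotent complete. In fact, Theorem \ref{thm:table} lists all lower and upper $d$-Segal conditions that it satisfies, for all $\E$ and $k$. If $\E$ is not weakly idempotent complete, the least such $d$ is $7$ for $k=3$ and $2k+3$ for $k\ge4$.
\end{itemize}

Section \ref{sec:prelim} recalls the higher Segal conditions in the cubical form due to Walde \cite{Walde}, which we use throughout. Section \ref{sec:tot} treats totalization. In Section \ref{sec:wald} we identify $\T^k(\E)$ with the totalization of the iterated S-construction and prove the $2k$-Segal criterion. Section \ref{sec:quillen} concerns Quillen exact categories.

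The idea of relating higher Waldhausen constructions to a totalization is Poguntke's; see \cite[\S1.4]{DJW}. He also determined when $\SP{2}(\E)$ is upper $3$-Segal and observed that this property has no analog for larger $k$. We include proofs of these entries of Theorem \ref{thm:table} for completeness. The iterated S-construction is considered as a multiple $2$-Segal object in \cite{Pen,OR}. For the version used here, Theorem \ref{thm:main} shows that this property requires a hypothesis on $\E$. Two comparisons are not addressed: that of $\T^k$ with the stable model of \cite{DJW}, and the equivalence of $\T^k$ with $\SP{k}$ for non-additive categories when $k\ge3$.

\section{Preliminaries}\label{sec:prelim}

We use $\infty$-categories as in \cite{HTT}. A subcategory specified by a condition on objects is full and closed under equivalences. Exact and proto-exact $\infty$-categories are assumed small.

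\subsection{Higher Segal conditions}

Let $\C$ be an $\infty$-category with small limits and $X$ a simplicial object in $\C$, which we evaluate on all finite nonempty ordinals. For a simplicial set $K$ we have the object of membranes $(K,X)=\varprojlim_{\Delta^p\to K}X_p$. An inclusion $K\subset L$ is an \emph{$X$-equivalence} if $(L,X)\to(K,X)$ is an equivalence. Such inclusions are stable under composition and pushout. We use the same terminology for multisimplicial objects.

A proper subset $I$ of a finite ordinal $S$ is \emph{gapped} if it contains no two adjacent elements. It gives the simplicial subset $\Lambda^S_I=\bigcup_{i\in I}\Delta^{S\setminus\{i\}}$ of $\Delta^S$ and the \emph{Segal map}
\[
f_I: X_S\lra(\Lambda^S_I,X)\simeq\varprojlim_{\emptyset\ne J\subset I}X_{S\setminus J}.
\]

\begin{defi}\label{def:type}
Let $m\ge0$ and $\epsilon,\delta\in\{0,1\}$ satisfy $2m+1-\epsilon-\delta\ge1$. We say that $X$ is of \emph{type $(m;\epsilon,\delta)$} if $f_I$ is an equivalence for all gapped $I\subset S$ with $|I|=m+1$, where $I$ may contain $\min S$ only if $\epsilon=1$, and $\max S$ only if $\delta=1$. Objects of types
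\[
(m;1,1),\qquad(m;0,1),\qquad(m;1,0),\qquad(m;0,0)
\]
are called \emph{lower $(2m-1)$-Segal}, \emph{lower $2m$-Segal}, \emph{upper $2m$-Segal} and \emph{upper $(2m+1)$-Segal}, respectively. An object is \emph{$d$-Segal} if it is both lower and upper $d$-Segal.
\end{defi}

By \cite[\S7.2]{Walde} and the path space criterion \cite[Prop.~2.7]{Pog}, this agrees with the definition by triangulations of cyclic polytopes; see \cite[\S3]{HL} or \cite[\S2]{Hac}. We will use three properties.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} In Definition \ref{def:type} one may replace $|I|=m+1$ by $|I|\ge m+1$. Indeed, for $i\in I$, the cube $J\mapsto X_{S\setminus J}$ is a morphism between the cubes associated to $I\setminus\{i\}$ in $S$ and in $S\setminus\{i\}$.
\item\label{S2} A lower or upper $d$-Segal object is $(d+1)$-Segal \cite[Prop.~2.10]{Pog}.
\item\label{S3} Reversing the order of all ordinals exchanges $\epsilon$ and $\delta$.
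\end{enumerate}

\begin{lem}\label{lem:full}
Let $X$ be a simplicial $\infty$-category for which $f_I$ is an equivalence, and let $Y\subset X$ be a simplicial full subcategory. Then $f_I$ is an equivalence for $Y$ if and only if every object of $X_S$ whose restrictions to all $S\setminus\{i\}$, $i\in I$, lie in $Y$, itself lies in $Y$.
\end{lem}
\begin{proof}
The limit $(\Lambda^S_I,Y)$ is the full subcategory of $(\Lambda^S_I,X)$ on the objects whose components lie in $Y$.
\end{proof}

\subsection{Proto-exact $\infty$-categories}

\begin{defi}
A \emph{proto-exact $\infty$-category} is a pointed $\infty$-category $\E$ with two subcategories $\Men$ and $\Een$ containing all equivalences, whose morphisms are called \emph{admissible monomorphisms} and \emph{admissible epimorphisms}, such that:
\begin{enumerate}[label=(PE\arabic*)]
\item All morphisms $0\to x$ are in $\Men$ and all morphisms $x\to0$ are in $\Een$.
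\item A square with horizontal arrows in $\Men$ and vertical arrows in $\Een$ is Cartesian if and only if it is coCartesian.
\item\label{PE3} Every span, and every cospan, with one arrow in $\Men$ and the other in $\Een$ can be completed to a biCartesian square of this form.
\end{enumerate}
Such a biCartesian square with lower left corner $0$ is called an \emph{exact sequence} $x\mono y\epi z$.
\end{defi}

This covers the proto-exact categories and the exact $\infty$-categories of \cite[Def.~2.4.2, \S7.2]{DK}. We reserve the term \emph{exact $\infty$-category} for the additive notion of Barwick \cite{Bar}, which includes Quillen exact categories and stable $\infty$-categories. If $\E$ is proto-exact, then so is $\Fun(K,\E)$, with the pointwise structure.

Write $\Ar[n]=\Fun([1],[n])$. Let $\SW_n(\E)\subset\Fun(\Ar[n],\E)$ consist of the \emph{exact} diagrams: those $F$ for which $F(a,a)\simeq0$ and $F(a,b)\to F(a,c)\to F(b,c)$ is an exact sequence for all $a\le b\le c$. We identify exact sequences with objects of $\SW_2(\E)$.

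\begin{thm}[Dyckerhoff--Kapranov]\label{thm:DK}
Let $\E$ be a proto-exact $\infty$-category. Restriction to the top row identifies $\SW_n(\E)$ with the full subcategory of $\Fun([n-1],\E)$ on the chains in $\Men$. Dually, restriction to the last column identifies it with the full subcategory on the chains in $\Een$. The simplicial $\infty$-category $\SW(\E)$ is $2$-Segal.
\end{thm}

This is \cite[Prop.~7.3.6, Thm.~7.3.3]{DK}; see also \cite{BOORS2}. The proof given there applies verbatim in the present form. One fills in the diagonal with zero objects and the remaining entries by Kan extension, which requires only the squares of \ref{PE3}. Both path spaces are then lower $1$-Segal, because $\Men$ and $\Een$ are closed under composition.

\begin{thm}[Klemenc {\cite[Thm.~1.2]{Kle}}]\label{thm:Kle}
Every exact $\infty$-category admits a fully faithful functor to a stable $\infty$-category which preserves and reflects exact sequences.
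\end{thm}

\section{Totalization}\label{sec:tot}

\subsection{The total simplicial object}

Restriction along the join functor $\Delta\times\dots\times\Delta\to\Delta$ takes simplicial objects to $k$-fold simplicial objects and is denoted $\Dec$. Its right adjoint $\Tot$ is the \emph{totalization}; for bisimplicial sets it is the codiagonal of Artin and Mazur \cite{AM}. For a simplicial set $K$ and a $k$-fold simplicial object $Y$ in $\C$ we have
\[
(K,\Tot Y)\simeq(\Dec K,Y).
\]
The multisimplicial set $\Dec\Delta^n$ is contained in the exterior product $\Delta^n\boxtimes\dots\boxtimes\Delta^n$. Its nondegenerate multisimplices, which we call \emph{cells}, are the tuples $(A_1,\dots,A_k)$ of nonempty subsets of $[n]$ with $\max A_j\le\min A_{j+1}$ for all $j$. Thus
\begin{equation}\label{eq:tot}
(\Tot Y)_n\simeq\varprojlim_{(A_1,\dots,A_k)}Y_{A_1,\dots,A_k},
\end{equation}
the limit being taken over the poset of cells. As the join is associative, $\Tot$ can be formed two variables at a time.

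\subsection{Additivity of the Segal dimension}

We say that a multisimplicial object has a property \emph{in a variable} if it has that property for all values of the other variables.

\begin{thm}\label{thm:add}
Let $Y$ be a bisimplicial object in $\C$, of type $(a;\epsilon,\gamma)$ in the first variable and of type $(b;1-\gamma,\delta)$ in the second. Then $\Tot Y$ is of type $(a+b;\epsilon,\delta)$.
\end{thm}
\begin{proof}
Exchanging the variables and reversing all ordinals, we may assume $\gamma=0$. Let $I\subset[n]$ be gapped of cardinality $a+b+1$, containing $0$ only if $\epsilon=1$ and $n$ only if $\delta=1$. We have to show that $K=\Dec\Lambda^{[n]}_I\subset\Dec\Delta^n$ is a $Y$-equivalence. The cells missing from $K$ are the $(A,B)$ with $I\subset A\cup B$. Let $m$ be the $(a+1)$st smallest element of $I$, so that
\[
|I\cap[0,m]|=a+1,\qquad|I\cap[m,n]|=b+1.
\]
We attach the missing cells in two stages. We use the following observation: if $\Lambda\subset\Delta^S$ is a $Y_{\bullet,q}$-equivalence for all $q$, then so is, for $Y$, its exterior product with any simplicial set, and hence its pushout-product with any inclusion of simplicial sets. The same holds in the other variable.

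\emph{First stage.} We run through the nonempty subsets $B\subset[m+1,n]$ in order of increasing cardinality and adjoin $\Delta^{[0,q]}\boxtimes\Delta^B$, where $q=\min B$. The cells $(A,B')$ with $A\subset[0,q]$ and $B'\subsetneq B$ have been adjoined before. So the new cells are exactly the $(A,B)$ with $I'\subset A\subset[0,q]$, where $I'=I\setminus B$. If $I'\not\subset[0,q]$, there are none. Otherwise the step is a pushout of the pushout-product of
\[
\Lambda^{[0,q]}_{I'}\subset\Delta^{[0,q]}\qquad\text{and}\qquad\partial\Delta^B\subset\Delta^B.
\]
The set $I'$ is gapped in $[0,q]$ and contains $I\cap[0,m]$. It does not contain $q$, and it contains $0$ only if $\epsilon=1$. By \ref{S1} and the hypothesis on the first variable, the step is a $Y$-equivalence.

\emph{Second stage.} A cell which is still missing satisfies $I\subset A\cup B$ and $\min B\le m$. This forces $m\in B$, since $m\in A$ would give $m\le\max A\le\min B\le m$. Hence the missing cells are now exactly those with $I\subset A\cup B$ and $m\in B$, and they have $A\subset[0,m]$. We run through the nonempty subsets $A\subset[0,m]$ in order of increasing cardinality and adjoin $\Delta^A\boxtimes\Delta^{[p,n]}$, where $p=\max A$. As before, the new cells are the $(A,B)$ with $I''\subset B\subset[p,n]$, where $I''=(I\setminus A)\cup\{m\}$. If there are any, the step is a pushout of the pushout-product of
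\[
\partial\Delta^A\subset\Delta^A\qquad\text{and}\qquad\Lambda^{[p,n]}_{I''}\subset\Delta^{[p,n]}.
\]
The set $I''$ is a subset of $I$ containing $I\cap[m,n]$. So it is gapped, has at least $b+1\ge2$ elements, and contains $n$ only if $\delta=1$. It may contain $p$, which the type $(b;1,\delta)$ allows. This step is therefore a $Y$-equivalence as well, and at the end of the second stage all cells are present.
\end{proof}

\begin{cor}\label{cor:add}
Let $Y$ be a $k$-fold simplicial object in $\C$.
\begin{enumerate}[label=(\alph*)]
\item If $Y$ is $d_j$-Segal in the $j$th variable, $d_j\ge1$, then $\Tot Y$ is $(d_1+\dots+d_k)$-Segal.
\item If $Y$ is lower (resp.\ upper) $2$-Segal in each variable, then $\Tot Y$ is lower (resp.\ upper) $2k$-Segal.
\end{enumerate}
\end{cor}
\begin{proof}
Totalizing some of the variables preserves Segal conditions in the others, since limits commute. So we can argue by induction on $k$. For (b), apply Theorem \ref{thm:add} with $(\epsilon,\gamma,\delta)=(0,1,1)$, resp.\ $(1,0,0)$.

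For (a) it suffices to treat $k=2$. Let $2m+1-\epsilon-\delta=d_1+d_2$. There are unique $a\ge0$ and $\gamma\in\{0,1\}$ with $d_1=2a+1-\epsilon-\gamma$. Then $b=m-a$ satisfies $d_2=2b+1-(1-\gamma)-\delta$. So $Y$ has types $(a;\epsilon,\gamma)$ and $(b;1-\gamma,\delta)$, and $\Tot Y$ has type $(m;\epsilon,\delta)$.
\end{proof}

\section{The total Waldhausen construction}\label{sec:wald}

The main result of this section is Theorem \ref{thm:main}. Throughout, $\E$ is a proto-exact $\infty$-category.

\subsection{Diagrams exact in each variable}

Let $D^k_n=\Fun([2k-1],[n])$ be the poset of tuples
\[
z=(a_1,b_1;\dots;a_k,b_k),\qquad0\le a_1\le b_1\le\dots\le a_k\le b_k\le n,
\]
ordered componentwise. We call $(a_j,b_j)$ the \emph{$j$th variable} of $z$. The \emph{support} of $z$ is the set of its entries, and its \emph{box} is
\[
\bx(z)=\{p\in\ZZ^k\mid a_j\le p_j<b_j\text{ for all }j\}.
\]
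We say that $z$ has a \emph{gap} at $j$, where $1\le j<k$, if $b_j<a_{j+1}$. When all other variables are fixed, the $j$th one runs through $\Ar[b_{j-1},a_{j+1}]$, where $b_0=0$ and $a_{k+1}=n$.

\begin{defi}
Let $\T^k_n(\E)\subset\Fun(D^k_n,\E)$ consist of the diagrams which are exact in each variable. The simplicial $\infty$-category $\T^k(\E)$ is the \emph{total Waldhausen construction} of $\E$. Similarly, let
\[
\SW^{(k)}_{n_1,\dots,n_k}(\E)\subset\Fun(\Ar[n_1]\times\dots\times\Ar[n_k],\E)
\]
consist of the diagrams which are exact in each variable. The $k$-fold simplicial $\infty$-category $\SW^{(k)}(\E)$ is the \emph{iterated Waldhausen construction}.
\end{defi}

Restriction of diagrams defines a map $\Dec\T^k(\E)\to\SW^{(k)}(\E)$.

\begin{prop}\label{prop:tot}
The adjoint map $\T^k(\E)\to\Tot\SW^{(k)}(\E)$ is an equivalence.
\end{prop}
\begin{proof}
Let $U\subset\N(D^k_n)$ be the union of the nerves of the subposets $\Ar(A_1)\times\dots\times\Ar(A_k)$, taken over all cells. Each simplex of $U$ lies in a smallest such subposet, so $U$ is their homotopy colimit. By \eqref{eq:tot}, the $n$th term of $\Tot\SW^{(k)}(\E)$ consists of the diagrams $U\to\E$ which are exact in each variable. It suffices to show that $U\subset\N(D^k_n)$ is inner anodyne.

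Call a pair $x\le y$ \emph{long} if $b_j(y)>a_{j+1}(x)$ for some $j<k$. A chain lies outside $U$ exactly when its first and last elements form a long pair. We adjoin the chains with given endpoints $x,y$, taking the long pairs in order of increasing size of the interval $[x,y]$. Each step is a pushout of
\begin{equation}\label{eq:cones}
(\Delta^0\star K)\cup_K(K\star\Delta^0)\subset\Delta^0\star K\star\Delta^0,
\end{equation}
where $K$ is the nerve of the open interval between $x$ and $y$.

The map \eqref{eq:cones} is inner anodyne whenever $K$ is weakly contractible. Indeed, for $K=\Delta^0$ it is $\Lambda^2_1\subset\Delta^2$. In general a vertex inclusion $\Delta^0\subset K$ is anodyne, and the relative version of \eqref{eq:cones} takes any horn $\Lambda^r_i\subset\Delta^r$ to the inner horn $\Lambda^{r+2}_{i+1}\subset\Delta^{r+2}$.

It remains to contract $K$. The poset $D^k_n$ is a sublattice of $\ZZ^{2k}$ in which a covering relation raises one entry by $1$. Let $u$ be the join of the atoms of $[x,y]$. If an atom raises $b_j$, then $b_j(x)+1\le a_{j+1}(x)$. Hence the pair $x\le u$ is not long, and $x<u<y$. The inequalities $w\ge w\wedge u\le u$ now contract the open interval.
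\end{proof}

\begin{rem}\label{rem:faces}
For $I\subset[n]$, let $V_I\subset\N(D^k_n)$ be the union over $i\in I$ of the nerves of the \emph{faces} $\Fun([2k-1],[n]\setminus\{i\})$. The target of the Segal map $f_I$ of $\T^k(\E)$ consists of the diagrams $V_I\to\E$ which are exact in each variable on each of these faces. A tuple $z$ lies in $V_I$ if and only if its support does not contain $I$.
\end{rem}

\subsection{Inflations and deflations}

\begin{defi}
A morphism of exact sequences in $\E$ is an \emph{inflation} if its components lie in $\Men$ and its componentwise cokernel is an exact sequence. \emph{Deflations} are defined dually. We consider the conditions:
\begin{enumerate}
\item[(I)] A composite of inflations is an inflation.
\item[(D)] A composite of deflations is a deflation.
\end{enumerate}
\end{defi}

An object $F$ of $\SW_3(\Fun(\Ar[2],\E))$ involves six diagrams $F_{st}:\Ar[2]\to\E$ with $0\le s<t\le3$. By Theorem \ref{thm:DK}, condition (I) says that $F_{13}$ is exact whenever the other five are. Condition (D) says the same of $F_{02}$.

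\begin{prop}\label{prop:ID}
Every exact $\infty$-category satisfies {\rm(I)} and {\rm(D)}.
\end{prop}
\begin{proof}
Embed $\E$ into a stable $\infty$-category as in Theorem \ref{thm:Kle}. There, the fiber sequences are closed under extensions among all $\Ar[2]$-diagrams. The diagram $F_{13}$ is an extension of $F_{23}$ by $F_{12}$, and $F_{02}$ is an extension of $F_{12}$ by $F_{01}$. So the diagram in question is a fiber sequence with terms in $\E$, and hence an exact sequence of $\E$.
\end{proof}

\begin{ex}[Euclidean spaces]
Consider the proto-exact category of finite-dimensional Euclidean spaces and contractions \cite[\S2.4]{DK}. An exact sequence amounts to a subspace $V'\subset V$. A morphism $(U'\subset U)\to(V'\subset V)$ with components in $\Men$ identifies $U$ with a subspace of $V$. As it is isometric on quotients, the orthogonal complement of $U'$ in $U$ is orthogonal to $V'$. Thus $U$ is invariant under the orthogonal projection onto $V'$. Then so is $U^\perp$, which means that the cokernel is exact. Hence (I) holds, and (D) follows by duality.
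\end{ex}

\begin{ex}[Normed spaces]\label{ex:normed}
Finite-dimensional real normed spaces and contractions form a proto-exact category, in which $\Men$ consists of the isometric embeddings and $\Een$ of the quotient maps; cf.\ \cite{Moz}. Pushouts of $\Men$ and pullbacks of $\Een$ along arbitrary contractions are given by $\ell^1$- and $\ell^\infty$-sums, so this category is even exact in the sense of \cite[Def.~7.2.1]{DK}.

Give $V=\RR^3$ the norm whose unit ball is the convex hull of $\pm e_1,\pm e_2,\pm e_3$ and $\pm(e_1+e_2+e_3)$. The basis vectors and the coordinate functionals $x_i$ have norm $1$. So we have exact sequences, with last map $x_1$,
\[
F_{01}=(0\to\langle e_1\rangle\to\RR),\quad
F_{02}=(\langle e_2\rangle\to\langle e_1,e_2\rangle\to\RR),\quad
F_{03}=(\langle e_2,e_3\rangle\to V\to\RR).
\]
The cokernels $F_{12}$ and $F_{23}$ of the two inclusions are both isomorphic to the exact sequence $\RR=\RR\to0$. But $F_{13}=(\langle e_2,e_3\rangle\to V/\langle e_1\rangle\to0)$ is not exact. Indeed, the functional $-x_1+x_2+x_3$ has norm $1$, so $\|e_2+e_3\|=2$, while the class of $e_2+e_3$ modulo $e_1$ has norm at most $1$. Hence (I) fails, and by duality so does (D).
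\end{ex}

\subsection{The $2k$-Segal criterion}

\begin{thm}\label{thm:main}
Let $\E$ be a proto-exact $\infty$-category and fix $k\ge2$. The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $\E$ satisfies {\rm(I)}.
\item $\SW^{(k)}(\E)$ is lower $2$-Segal in each variable.
\item $\T^k(\E)$ is lower $2k$-Segal.
\end{enumerate}
The same holds with {\rm(D)} in place of {\rm(I)} and ``upper'' in place of ``lower''.
\end{thm}
\begin{proof}
The last assertion follows from the first by passing to $\E^{\mathrm{op}}$ and using \ref{S3}.

(i)$\Rightarrow$(ii). By symmetry we need only treat the last variable. Put $K=\Ar[n_1]\times\dots\times\Ar[n_{k-1}]$. Then $\SW^{(k)}_{n_1,\dots,n_{k-1},\bullet}(\E)$ is the simplicial full subcategory of the $2$-Segal object $\SW(\Fun(K,\E))$ on those $G$ for which every $G_{ij}:K\to\E$ is exact in each variable. We apply Lemma \ref{lem:full} to a gapped set $\{i<j\}$ with $i>0$. We may assume that all entries of $G$ other than $G_{ij}$ are exact in each variable, and must prove the same of $G_{ij}$. Choose $i<x<j$. Restrict $G$ to $\{0,i,x,j\}$, and along a map $\Ar[2]\to K$ given by a monotone map $[2]\to[n_l]$ in one variable and constant in the others. We obtain an object $F$ of $\SW_3(\Fun(\Ar[2],\E))$ in which $G_{ij}$ has become $F_{13}$. This is exact by (I).

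(ii)$\Rightarrow$(iii) follows from Proposition \ref{prop:tot} and Corollary \ref{cor:add}(b).

(iii)$\Rightarrow$(i). Let $F:\Ar[2]\times\Ar[3]\to\E$ be exact in the second variable, with $F_{st}$ exact for $(s,t)\ne(1,3)$. Put $n=2k+1$ and $I=\{1,3,\dots,2k+1\}$. We spread $F$ out to a diagram $Z$ on $D^k_n$ whose exactness can fail only in a sequence that involves all vertices of $I$.

Write elements of $D^k_n$ as $(a_1,b_1;y)$. Consider the points
\[
p^0=(2,5,7,\dots,2k-1),\quad p^1=(3,5,7,\dots,2k-1),\quad p^2=(4,6,8,\dots,2k)
\]
of $\ZZ^{k-1}$, with coordinates indexed by $j=2,\dots,k$. For $k=2$ they are $2,3,4$. Put
\[
\lambda_j(x)=\#\{r\mid p^r_j<x\},\qquad
s(y)=\max_j\lambda_j(a_j),\qquad
t(y)=\max\bigl(s(y),\min_j\lambda_j(b_j)\bigr).
\]
Then $s$ and $t$ are monotone, and $p^r\in\bx(y)$ if and only if $s(y)\le r<t(y)$. We define
\[
Z(a_1,b_1;y)=F\bigl((\min(a_1,2),\min(b_1,2)),\,(s(y),t(y))\bigr).
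\]

The diagram $Z$ is exact in each variable $j\ge2$. To see this, fix the other variables and put $s_0=\max_{l\ne j}\lambda_l(a_l)$ and $t_0=\min_{l\ne j}\lambda_l(b_l)$, with $(s_0,t_0)=(0,3)$ if $k=2$. Let $\kappa(x)=\max(s_0,\min(t_0,\lambda_j(x)))$. Then $(\kappa(a_j),\kappa(b_j))\le(s(y),t(y))$. Equality holds if $\lambda_j(a_j)\le t_0$, and otherwise both pairs lie on the diagonal, where $F$ vanishes. So in this variable $Z$ is equivalent to the pullback of an object of $\SW_3(\E)$ along the monotone map $\kappa$.

In the first variable, the sequence associated to $a\le b\le c$ and $y$ is the pullback of $F_{s(y)t(y)}$ along a monotone map $[2]\to[2]$. It is exact unless this map is the identity and $(s(y),t(y))=(1,3)$. In that case $b=1$, and $\bx(y)$ contains $p^1$ and $p^2$ but not $p^0$, which forces
\[
y=y_0:=(3,5;\,5,7;\,\dots;\,2k-1,2k+1).
\]
Such a sequence involves every element of $I$. By Remark \ref{rem:faces}, the restriction $Z|_{V_I}$ lies in the target of $f_I$. By (iii), there exists $Z'\in\T^k_n(\E)$ with $Z'|_{V_I}\simeq Z|_{V_I}$.

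For $y$ with $a_2\ge2$, let $Z'_y$ be the exact sequence $Z'(-;y):\Ar[2]\to\E$. We will show that $F_{13}\simeq Z'_{y_0}$, which proves (I). Consider
\begin{align*}
u&=(2,3;\,5,6;\,7,8;\,\dots;\,2k-1,2k),&u'&=(2,3;\,5,7;\,7,9;\,\dots;\,2k-1,2k+1),\\
v&=(2,4;\,5,6;\,7,8;\,\dots;\,2k-1,2k),&w&=(2,5;\,5,7;\,7,9;\,\dots;\,2k-1,2k+1).
\end{align*}
The arrow $u\le v$ does not involve the vertex $2k+1$, and $v\le w$ does not involve the vertex $3$. Hence the chain $Z'_u\to Z'_v\to Z'_w$ is equivalent to the corresponding chain for $Z$, which is $F_{01}\to F_{02}\to F_{03}$.

Next, $Z'_u\to Z'_{u'}$ is an equivalence. For $k=2$ we have $u=u'$. In general, exactness in the variables $3,\dots,k$ shows that it is a composite of admissible monomorphisms whose cokernels are iterated extensions of diagrams $Z'_y$ with
\[
y=(2,3;\,q_3,q_3+1;\,\dots;\,q_k,q_k+1),\qquad q_j\in\{2j-1,2j\},\quad\text{not all }q_j\text{ odd}.
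\]
Such a $y$ involves at most $k-2$ of the $k-1$ vertices $5,7,\dots,2k+1$. So $Z'_y\simeq Z(-;y)$, and this vanishes because $\bx(y)$ contains no $p^r$.

It follows that $Z'_{u'}\to Z'_w$ is equivalent to $F_{01}\to F_{03}$. Passing to cokernels, and using the exactness of $Z'$ in the second variable, we obtain $Z'_{y_0}\simeq F_{13}$.
\end{proof}

Together with Theorem \ref{thm:DK} and Proposition \ref{prop:ID}, this gives the following.

\begin{cor}\label{cor:exact}
For every exact $\infty$-category $\E$ and every $k\ge1$, the simplicial $\infty$-category $\T^k(\E)$ is $2k$-Segal.
\end{cor}

For the normed spaces of Example \ref{ex:normed}, on the other hand, $\T^k(\E)$ is neither lower nor upper $2k$-Segal for any $k\ge2$.

\subsection{Split diagrams}\label{subsec:split}

Let $\E$ be an exact $\infty$-category and $X$ an object of $\E$. For integers $0\le p_1<\dots<p_k<n$, let $M_p$ be the diagram of pointed sets on $D^k_n$ whose value at $z$ is $S^0$ if $p\in\bx(z)$ and a point otherwise, with identity maps between the copies of $S^0$. Tensoring with $X$ gives an object $M_p(X)\in\T^k_n(\E)$.

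If $p\le q$ componentwise, there is a morphism $\phi_{qp}:M_q\to M_p$ which is the identity wherever both values are $S^0$. It is natural because $z\le z'$, $q\in\bx(z)$ and $p\in\bx(z')$ imply that both boxes contain both points.

\begin{prop}\label{prop:optimal}
If $\E$ is a nonzero exact $\infty$-category, then $\T^k(\E)$ is not lower $(2k-1)$-Segal.
\end{prop}
\begin{proof}
Take $X\not\simeq0$, $n=2k$, $I=\{0,2,\dots,2k\}$, $p=(0,2,\dots,2k-2)$ and $q=(1,3,\dots,2k-1)$. The only $z$ whose box contains both $p$ and $q$ is $(0,2;2,4;\dots;2k-2,2k)$, and its support is $I$. So $\phi_{qp}:M_q(X)\to M_p(X)$ is a nonzero morphism whose restriction to $V_I$ is zero. Thus $f_I$ is not fully faithful.
\end{proof}

\section{Quillen exact categories}\label{sec:quillen}

In this section all categories are ordinary categories.

\subsection{Comparison with Poguntke's construction}

Let $\E$ be a proto-exact category and $\Delta(k,n)=\Fun([k],[n])$. A morphism of $\E$ is \emph{admissible} if it is an admissible epimorphism followed by an admissible monomorphism. The intermediate object is its \emph{image}, which is functorial in commutative squares.

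\begin{defi}[\cite{Pog}]
The category $\SP{k}_n(\E)$ consists of the diagrams $A:\Delta(k,n)\to\E$ which vanish on non-injective maps and for which, for every $\tau\in\Delta(k+1,n)$, the sequence
\begin{equation}\label{eq:long}
A(d_{k+1}\tau)\lra A(d_k\tau)\lra\cdots\lra A(d_0\tau)
\end{equation}
is spliced from exact sequences $C_j\mono A(d_j\tau)\epi C_{j-1}$, $1\le j\le k$, with $C_k=A(d_{k+1}\tau)$ and $C_0=A(d_0\tau)$. We call the $C_j$ the \emph{cycles} of $\tau$.
\end{defi}

The map $\iota(\sigma)=(\sigma_0,\sigma_1;\sigma_1,\sigma_2;\dots;\sigma_{k-1},\sigma_k)$ identifies $\Delta(k,n)$ with the tuples in $D^k_n$ without gaps. For $\tau\in\Delta(k+1,n)$, let $z_j(\tau)\in D^k_n$ consist of the pairs $(\tau_i,\tau_{i+1})$ with $i\ne j$. The tuples of this form are exactly those with at most one gap. If $Z\in\T^k_n(\E)$, then exactness in the $j$th variable gives exact sequences
\[
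Z(z_j(\tau))\mono Z(\iota d_j\tau)\epi Z(z_{j-1}(\tau)).
\]
So restriction defines a simplicial functor $\iota^*:\T^k(\E)\to\SP{k}(\E)$, and the cycles of $\iota^*Z$ are the objects $Z(z_j(\tau))$.

An exact category is \emph{weakly idempotent complete} if every split epimorphism has a kernel. We use two standard facts. The first is the $3\times3$ lemma \cite[Cor.~3.6]{Buh}: in a commutative $3\times3$ diagram with exact columns, if the middle row and one outer row are exact, then so is the remaining row. The second is cancellation \cite[Prop.~7.6]{Buh}: in a weakly idempotent complete exact category, $gf\in\Men$ implies $f\in\Men$.

\begin{prop}\label{prop:compare}
The functor $\iota^*$ is levelwise fully faithful. It is an equivalence if $k\le2$, or if $\E$ is a weakly idempotent complete exact category.
\end{prop}
\begin{proof}
For $z\in D^k_n$ put $\sigma^-z=(a_1,b_1,b_2,\dots,b_k)$ and $\sigma^+z=(a_1,a_2,\dots,a_k,b_k)$. We pass from $\iota\sigma^-z$ to $z$ by raising left endpoints, and from $z$ to $\iota\sigma^+z$ by raising right endpoints. Hence, for $Z\in\T^k_n(\E)$ and $A=\iota^*Z$, we have
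\begin{equation}\label{eq:image}
Z(z)=\im\bigl(A(\sigma^-z)\to A(\sigma^+z)\bigr),
\end{equation}
functorially in $z$. This proves full faithfulness. It remains to extend a given $A\in\SP{k}_n(\E)$. For $k=1$ there is nothing to do.

For $k=2$, let $Z(a,b;c,d)$ be the image of the admissible morphism $A(a,b,d)\to A(a,c,d)$. It is both the cokernel of $A(a,b,c)\mono A(a,b,d)$ and the kernel of $A(a,c,d)\epi A(b,c,d)$. So $Z$ is exact in both variables by Theorem \ref{thm:DK}, and $\iota^*Z\cong A$.

Now let $\E$ be exact and weakly idempotent complete. We argue by induction on $k$. For $c\le d$ and $\sigma\in\Delta(k-1,c)$, the map $A(\sigma,c)\to A(\sigma,d)$ is the first arrow of a sequence \eqref{eq:long}, hence in $\Men$. Let $B(\sigma;c,d)$ be its cokernel.

We claim that $B(-;c,d)\in\SP{k-1}_c(\E)$. It clearly vanishes on non-injective maps. For $\rho\in\Delta(k,c)$, the sequence \eqref{eq:long} for $(\rho,c)$ maps to the one for $(\rho,d)$. This map is the identity on the first term $A(\rho)$ and lies in $\Men$ on the others. By cancellation, the induced maps of cycles lie in $\Men$. By the $3\times3$ lemma, their cokernels $Q_j$ fit into exact sequences $Q_j\mono B(d_j\rho;c,d)\epi Q_{j-1}$. As $Q_k=0$ and $Q_0=B(d_0\rho;c,d)$, the claim follows.

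By induction, $B(-;c,d)$ extends to an object $Z(-;c,d)$ of $\T^{k-1}_c(\E)$. By \eqref{eq:image} these objects assemble into a functor $Z$ on $D^k_n$. It is exact in the first $k-1$ variables and satisfies $\iota^*Z\cong A$. We have to show that
\begin{equation}\label{eq:last}
Z(y;c,d)\lra Z(y;c,e)\lra Z(y;d,e)
\end{equation}
is exact for $c\le d\le e$ and $y\in D^{k-1}_c$. If $y$ has no gaps, this holds by the definition of $B$ and Theorem \ref{thm:DK}. Otherwise let $j$ be minimal with $b_{j-1}<a_j$, $j\ge2$. Define $y'$ and $y''$ by replacing the variable $(a_j,b_j)$ with $(b_{j-1},a_j)$ and $(b_{j-1},b_j)$, respectively. Their first gaps, if any, occur later than that of $y$. The sequence \eqref{eq:last} for $y$ is the cokernel of the componentwise admissible monomorphism from the sequence for $y'$ to the sequence for $y''$. So it is exact, by descending induction on $j$ and the $3\times3$ lemma.
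\end{proof}

In particular, the Hesselholt--Madsen construction $\SP{2}(\E)$ of a proto-exact category is $4$-Segal if and only if $\E$ satisfies (I) and (D).

\subsection{The Segal dimension}

By \ref{S2}, the higher Segal conditions satisfied by a simplicial object are determined by the least $d\ge1$ for which it is lower or upper $d$-Segal, together with the conditions which hold for this $d$. We call an exact category \emph{abelian} if it is an abelian category with its usual exact structure.

\begin{thm}\label{thm:table}
Let $\E$ be a nonzero Quillen exact category. The least $d\ge1$ for which $\SP{k}(\E)$ is lower or upper $d$-Segal is as follows.
\begin{center}
\begin{tabular}{llll}
\hline
$k$&$\E$&$d$&$d$-Segal conditions\\
\hline
$1$&arbitrary&$2$&lower and upper\\
$2$&abelian&$3$&upper only\\
$2$&not abelian&$4$&lower and upper\\
$\ge3$&weakly idempotent complete&$2k$&lower and upper\\
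$3$&not weakly idempotent complete&$7$&lower only\\
$\ge4$&not weakly idempotent complete&$2k+3$&lower only\\
\hline
\end{tabular}
\end{center}
In particular, $\SP{k}(\E)$ is $2k$-Segal if and only if $k\le2$ or $\E$ is weakly idempotent complete.
\end{thm}
\begin{proof}
In the first four rows we have $\SP{k}(\E)\simeq\T^k(\E)$ by Proposition \ref{prop:compare}. This object is $2k$-Segal by Corollary \ref{cor:exact}, and it is not lower $(2k-1)$-Segal by Proposition \ref{prop:optimal}. The upper $(2k-1)$-Segal condition is decided by Lemma \ref{lem:upper} below. The last two rows follow from Lemma \ref{lem:nonwic} below.
\end{proof}

\begin{lem}\label{lem:upper}
Let $\E$ be a nonzero exact category. Then $\T^k(\E)$ is upper $(2k-1)$-Segal if and only if $k=2$ and $\E$ is abelian.
\end{lem}
\begin{proof}
Fix $X\ne0$. For $k=1$, the objects $M_0(X)$ and $M_1(X)$ of $\SW_2(\E)$ are not isomorphic but have the same edge $\{0,2\}$. So the condition fails.

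Let $k=2$, and assume that $\T^2(\E)\simeq\SP{2}(\E)$ is upper $3$-Segal. Given any morphism $g:P\to Q$, the graph $P\mono P\oplus Q$ and the projection $P\oplus Q\epi Q$ are the middle arrows of four-term exact sequences. These define simplices on $\{0,1,2,4\}$ and $\{0,2,3,4\}$ with the same value $P\oplus Q$ on $\{0,2,4\}$. They glue to an object $A\in\SP{2}_4(\E)$. Then $g$ is the map $A(0,1,4)\to A(0,3,4)$, which is admissible. An exact category in which every morphism is admissible is abelian.

Conversely, let $\E$ be abelian. By the path space criterion, it suffices to show that the functor $\T^2_n(\E)\to\Fun([1,n-1],\E)$ sending $Z$ to the chain $X_b=Z(0,b;b,n)$ is an equivalence for $n\ge2$. Put $X_0=X_n=0$. Every $Z$ satisfies
\begin{gather*}
Z(0,b;c,n)=\im(X_b\to X_c),\qquad
Z(0,b;c,d)=\ker\bigl(Z(0,b;c,n)\epi Z(0,b;d,n)\bigr),\\
Z(a,b;c,d)=\coker\bigl(Z(0,a;c,d)\mono Z(0,b;c,d)\bigr).
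\end{gather*}
For an arbitrary chain, these formulas define a diagram which is exact in both variables, by Theorem \ref{thm:DK} and the $3\times3$ lemma. This gives the inverse functor.

Now let $k\ge3$. Take $n=2k$, $I=\{1,3,\dots,2k-1\}$ and $p=(0,2,\dots,2k-2)$, and let $e_j$ be the standard basis of $\ZZ^k$. The morphisms of \S\ref{subsec:split} give
\[
\phi:\bigoplus_{j=1}^kM_{p+e_j}(X)\lra M_p(X).
\]
If $\bx(z)$ contains $p$ but no $p+e_j$, then $b_j=2j-1$ for all $j$, so the support of $z$ contains $I$. Hence $\phi$ is a split epimorphism $X^r\to X$ or $X^r\to0$ at every point of $V_I$. By the $3\times3$ lemma, $Z=\ker(\phi|_{V_I})$ lies in the target of $f_I$.

Suppose that $Z$ extends to $Z'\in\T^k_n(\E)$. For $w\in\{0,1\}^k$, let $Z'_w$ be the value of $Z'$ on the tuple with box $\{p+w\}$. For $w'=w+e_j\in\{0,1\}^k$, the tuple with box $\{p+w,p+w'\}$ does not involve the vertex $2j-1$. So $Z$ has a value $Z_{w,w'}$ on it, and we have an exact sequence
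\[
Z'_w\mono Z_{w,w'}\epi Z'_{w'}.
\]
From $Z_{0,e_1}=0$ we get $Z'_{e_1}=0$. From $Z_{e_1+e_2,\,e_1+e_2+e_3}=0$ we get $Z'_{e_1+e_2}=0$. This contradicts $Z_{e_1,\,e_1+e_2}=X$.
\end{proof}

\begin{lem}\label{lem:nonwic}
Let $\E$ be an exact category and $k\ge3$. Put $d=7$ if $k=3$, and $d=2k+3$ if $k\ge4$. Then $\SP{k}(\E)$ is lower $d$-Segal. If $\E$ is not weakly idempotent complete, then $\SP{k}(\E)$ is not upper $d$-Segal.
\end{lem}
\begin{proof}
Let $\widetilde\E$ be the idempotent completion of $\E$. It is an exact category, the embedding $\E\subset\widetilde\E$ preserves and reflects exact sequences, and $\E$ is closed under extensions in $\widetilde\E$ \cite[A.9.1]{TT}. By Proposition \ref{prop:compare} and the description of cycles preceding it, $\SP{k}_n(\E)$ is equivalent to the full subcategory of $\T^k_n(\widetilde\E)$ on those $Z$ with
\begin{equation}\label{eq:inE}
Z(z)\in\E\quad\text{for all $z$ with at most one gap.}
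\end{equation}
The object $\T^k(\widetilde\E)$ is $d$-Segal by Corollary \ref{cor:exact} and \ref{S2}, so Lemma \ref{lem:full} applies.

A tuple with at most one gap has at most $k+2$ distinct entries. It therefore lies in $V_I$ whenever $|I|=k+3$, and this gives the lower $(2k+3)$-Segal condition. For $k=3$, let $I=\{\tau_0<\dots<\tau_4\}$ be gapped, and assume that \eqref{eq:inE} holds on $V_I$. The remaining tuples are
\[
(\tau_0,\tau_1;\tau_2,\tau_3;\tau_3,\tau_4)\qquad\text{and}\qquad(\tau_0,\tau_1;\tau_1,\tau_2;\tau_3,\tau_4).
\]
In the first, subdivide $(\tau_0,\tau_1)$ at an intermediate vertex, and in the second subdivide $(\tau_3,\tau_4)$. This exhibits the value of $Z$ as an extension of its values at two tuples of $V_I$ with one gap. So it lies in $\E$, and the lower $7$-Segal condition follows.

Now assume that $\E$ is not weakly idempotent complete. Then there are $X\in\widetilde\E$ and $Y\in\E$ with $X\notin\E$ and $X\oplus Y\in\E$. For $k=3$ put
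\[
n=8,\qquad I=\{1,3,5,7\},\qquad\beta=(1,2;\,3,5;\,5,7),\qquad p=(1,3,6).
\]
For $k\ge4$ put $n=2k+4$, $I=\{1,3,\dots,2k+3\}$, and
\[
\beta=(1,3;\,3,5;\,7,9;\,9,11;\,\dots;\,2k+1,2k+3),\qquad p=(1,4,7,10,12,\dots,2k+2).
\]
In both cases $I$ is a gapped set occurring in the upper $d$-Segal condition, and the support of $\beta$ contains $I$. Consider
\[
Z=M_p(X)\oplus\bigoplus_{q\notin\bx(\beta)}M_q(Y)\ \in\ \T^k_n(\widetilde\E).
\]
Its value at $z$ fails to lie in $\E$ exactly when $p\in\bx(z)\subset\bx(\beta)$.

Let $z$ be such a tuple with at most one gap. It has a gap where $\beta$ does, hence no other. At every other position we have $b_j=a_{j+1}$, and this common value must agree with that of $\beta$. The four remaining entries are $a_1$, $b_k$ and the two ends of the gap. They agree with those of $\beta$ because $p\in\bx(z)\subset\bx(\beta)$. Thus $z=\beta$. So $Z$ satisfies \eqref{eq:inE} on $V_I$ but not on $D^k_n$, and $f_I$ is not an equivalence.
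\end{proof}

\begin{rem}
Theorems \ref{thm:main} and \ref{thm:table} remain true for the simplicial spaces obtained by discarding noninvertible morphisms. Indeed, this operation preserves limits. Moreover, each of our counterexamples is already visible on objects, except for the one in Proposition \ref{prop:optimal}. There one uses the automorphism $\mathrm{id}+\phi_{qp}$ of $M_p(X)\oplus M_q(X)$.
\end{rem}

\end{document}
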